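\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Waves with non-effective structural damping]{The critical exponent for semi-linear waves with non-effective structural damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all powers $p>1$ for which
\[ u_{tt}-\Delta u+\mu(-\Delta)^\sigma u_t=|u|^p \]
has global small data solutions, for every $\sigma\in(1/2,1]$ and every space dimension $n\geq2$, with no symmetry assumption. Global existence holds if and only if $p>\frac{2(2\sigma n+1)}{(2\sigma+1)(n-1)}$ or $p\geq p_S(n)$, where $p_S(n)$ is the Strauss exponent. In particular, whenever the Strauss exponent is critical it belongs to the existence range, in contrast with the undamped equation.
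\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
u_{tt}-\Delta u+\mu(-\Delta)^\sigma u_t=f(u), & t\geq0,\ x\in\R^n,\\
u(0,x)=u_0(x),\\
u_t(0,x)=u_1(x),
\end{cases}
\end{equation}
where $n\geq2$, $\mu>0$, $\sigma\in(1/2,1]$, all functions are real-valued, and for some $p>1$
\begin{equation}\label{eq:f}
f(0)=0,\qquad |f(u)-f(v)|\lesssim|u-v|(|u|+|v|)^{p-1}.
\end{equation}
D'Abbicco and Reissig \cite{DR} identified the critical exponent for $\sigma\in(0,1/2]$. For $\sigma\in(1/2,1]$ they left a gap between their existence and nonexistence results. The purpose of this paper is to close that gap, including the critical power itself.

\subsection{Main results}

\begin{Def}
We denote by $\cD$ the space of pairs $(u_0,u_1)\in W^{2,\infty}\times W^{2,\infty}$ with
\[ \|(u_0,u_1)\|_{\cD}:=\sum_{j=0,1}\sum_{|\alpha|\leq2}\|\jb{x}^{n+2\sigma}\partial^\alpha u_j\|_{L^\infty}<\infty. \]
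By a solution on $[0,T)$ we mean an energy solution $u\in\cC([0,T),H^1)\cap\cC^1([0,T),L^2)$ which is bounded on $[0,T']\times\R^n$ for each $T'<T$.
\end{Def}

Data in $\cD$ generate a unique maximal solution, which is either global or becomes unbounded in finite time (Section~\ref{sec:global}). Two exponents compete. The first is the Strauss exponent $p_S=p_S(n)$, the positive root of $(n-1)p^2-(n+1)p-2=0$. The second is
\[ p_D=p_D(n,\sigma):=\frac{2(2\sigma n+1)}{(2\sigma+1)(n-1)}. \]

\begin{Thm}\label{Thm:main}
Let $n\geq2$, $\sigma\in(1/2,1]$, $p>1$ and $f(u)=|u|^p$. All sufficiently small data in $\cD$ generate global solutions to \eqref{eq:main} if and only if
\begin{equation}\label{eq:range}
p>p_D\qquad\text{or}\qquad p\geq p_S.
\end{equation}
If \eqref{eq:range} fails, then the solution blows up in finite time for all non-zero data in $\cD$ with $\int u_1\,dx\geq0$.
\end{Thm}

The blow-up part follows from Theorem~\ref{Thm:blow} in Section~\ref{sec:test}. For the existence part we write $X=(t,x)$, $|X|=|t|+|x|$, and
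\begin{equation}\label{eq:W}
\Omega:=(1+t+|x|)(1+|t-|x||),\qquad W:=\bigl(\log(e+|X|)\bigr)^{\frac8{p_S-1}}\,\Omega^{\frac1{p_S(p_S+1)}}.
\end{equation}

\begin{Thm}\label{Thm:global}
Assume \eqref{eq:f} and \eqref{eq:range}. There exists $\epsilon>0$ such that the solution to \eqref{eq:main} is global whenever $\|(u_0,u_1)\|_\cD<\epsilon$. With norms taken over $[0,\infty)\times\R^n$, it satisfies
\begin{align*}
\|u\|_{L^p}+\|u\|_{L^\infty}&\lesssim\|(u_0,u_1)\|_\cD &&\text{if $p>p_D$,}\\
\|Wu\|_{L^{p_S+1}}+\|u\|_{L^\infty}&\lesssim\|(u_0,u_1)\|_\cD &&\text{if $p\geq p_S$.}
\end{align*}
\end{Thm}

\begin{Rem}
Throughout the paper we put
\[ \beta:=\frac1{2\sigma},\qquad \delta(p):=n+\beta-(1+\beta)\frac{n-1}2\,p,\qquad a_0:=n+1-2p'=n-1-\frac2{p-1}. \]
Then $p_D$ is the zero of $\delta$, and a direct computation gives
\begin{equation}\label{eq:identity}
\delta(p)=(1-\beta p)\,a_0+(1-\beta)\,\frac{2+(n+1)p-(n-1)p^2}{2(p-1)}.
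\end{equation}
We have $p_D>\frac{n+1}{n-1}$ and $\frac{n+1}{n-1}<p_S<\frac{n+3}{n-1}$. Taking $p=p_S$ in \eqref{eq:identity} shows that $p_D<p_S$ if and only if $p_S>2\sigma$. So the exact range of global existence is
\[ p\in\begin{cases}
(p_D,\infty) & \text{if $n=2,3$, or if $n\geq4$ and $2\sigma<p_S$,}\\
[p_S,\infty) & \text{if $n\geq4$ and $2\sigma\geq p_S$.}
\end{cases} \]
For instance, $u_{tt}-\Delta u-\Delta u_t=u^2$ has global small data solutions when $n=4$.
\end{Rem}

\subsection{A comparison with known results}

For $\mu=0$ the critical exponent is $p_S$. Global existence for $p>p_S$ in high dimensions is due to Georgiev, Lindblad and Sogge \cite{GLS}, with another proof by Tataru \cite{T}. At $p=p_S$ solutions blow up; see \cite{YZ,Zhou} for $n\geq4$.

For $\sigma\in(1/2,1]$, global existence is proved in \cite{DR} when $p>1+\frac{1+2\sigma}{n-1}$, $p\geq2$ and $p(n-4\sigma)\leq n$. Nonexistence for $p\leq\frac{n+1}{n-1}$ is proved in \cite{DR} for non-negative solutions, and in \cite{DF} without this restriction.

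Much more has recently become known for $\sigma=1$. The critical exponents $10/3$ for $n=2$ and $7/3$ for $n=3$, and global existence for $p>p_D(n,1)=\frac{n+1}{n-1}+\frac13$, were obtained in the papers listed as [4], [5] and [8] in Chen \cite{Chen}. The work \cite{Chen} itself is the closest to ours. It treats $\sigma=1$, $n\geq4$ and \emph{radial, compactly supported} data, proves global existence for $p>p_S$ and blow-up for $p<p_S$, and leaves $p=p_S$ open. For $\sigma\in(1/2,1)$ we know of no earlier determination of the critical exponent in any dimension $n\geq2$.

Theorem~\ref{Thm:main} goes beyond these results in three respects. It covers every $\sigma\in(1/2,1]$. It removes radial symmetry and compact support, both for existence and for blow-up. It also decides the critical power in every case. We claim no novelty for existence when $p>p_D$, which follows quickly from sharp $L^1-L^p$ estimates of the kind proved in \cite{DE}. Our data are weighted, unlike those in \cite{DR}, and are more regular than those in the blow-up theorem of \cite{Chen}.

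\subsection{Overview of the proofs}

At time $t$ the damping has spread the wave front over a layer of thickness $t^\beta$. As a result, the $p$-th power of the fundamental solution has integral at most of order $R^{\delta(p)}$ over $|X|\approx R$. This explains $p_D$.

At $p=p_S$, the weighted Strichartz estimate of \cite{GLS,T} holds with a logarithmic loss, and we transfer it to the damped equation. A different averaging of free propagators is used for $\sigma=1$ in \cite{Chen}. Because the front is spread, sources in $|X|\leq R^{1/8}$ have a polynomially small effect at $|X|\approx R$. For the remaining sources, a logarithmic weight absorbs the loss.

For blow-up we compare the integrals of $|u|^p$ at the scales $w$ and $w^{2\sigma}$. Testing with solutions of the adjoint equation goes back to \cite{YZ,Zhou}, and a recursion between two scales is also the basis of \cite{Chen}. The main difficulty is that our test functions may change sign outside the light cone when $n\geq4$, and there is no finite speed of propagation. We show that every global solution is nevertheless small in that region.

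\section{Linear estimates}

Let $\cL=\partial_t^2-\Delta+\mu(-\Delta)^\sigma\partial_t$. We denote by $K$ and $E$ the forward fundamental solutions of $\cL$ and of $\partial_t^2-\Delta$. Sources vanish for $t<0$. The symbol $*$ denotes convolution in space-time, and $*_x$ convolution in space. We write $Y=(s,y)$ and $Z_R=\{t\geq0,\ |X|\leq R\}$, and $N$ is an arbitrarily large number. We fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\subsection{The fundamental solution}

We use the following standard consequence of stationary phase. If $A$ ranges over a bounded subset of $\cC_0^\infty(\R^n\setminus\{0\})$, then
\begin{equation}\label{eq:osc}
\Bigl|\int e^{ix\cdot\xi\pm it|\xi|}A(\xi)\,d\xi\Bigr|\lesssim(1+|X|)^{-\frac{n-1}2}(1+|t-|x||)^{-N},\qquad t\geq0.
\end{equation}
Let $K_\lambda$ and $E_\lambda$, $\lambda\in2^{\mathbb Z}$, be the Littlewood--Paley pieces of $K$ and $E$ in $x$, with frequencies $\lambda/2\leq|\xi|\leq2\lambda$. Fix a dyadic $\lambda_0\leq1$ with $\mu^2(2\lambda_0)^{4\sigma-2}\leq1$, and put
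\[ K^0=\sum_{\lambda\leq\lambda_0}K_\lambda,\qquad K^\infty=K-K^0. \]
For $|\xi|\leq2\lambda_0$ let $\omega(\xi)=|\xi|\sqrt{1-\mu^2|\xi|^{4\sigma-2}/4}$. Then
\begin{equation}\label{eq:Khat}
\widehat K=\frac{e^{it|\xi|}m_+-e^{-it|\xi|}m_-}{2i|\xi|},\qquad m_\pm=\frac{|\xi|}{\omega}\,e^{-\frac\mu2t|\xi|^{2\sigma}\pm it(\omega-|\xi|)}.
\end{equation}
The function $\omega-|\xi|$ is a symbol of order $4\sigma-1>2\sigma$. Hence, for $|\xi|\approx\lambda\leq\lambda_0$ and some $c_*>0$,
\begin{equation}\label{eq:m}
|(t\partial_t)^j(\lambda\partial_\xi)^\alpha m_\pm|\lesssim e^{-c_*t\lambda^{2\sigma}},\qquad |(\lambda\partial_\xi)^\alpha(m_\pm-1)|\lesssim t\lambda^{2\sigma}+\lambda^{2\sigma-1}.
\end{equation}
By \eqref{eq:osc} and scaling,
\begin{equation}\label{eq:low}
|K_\lambda(X)|\lesssim\lambda^{n-1}e^{-c_*t\lambda^{2\sigma}}(1+\lambda|X|)^{-\frac{n-1}2}(1+\lambda|t-|x||)^{-N},\qquad\lambda\leq\lambda_0.
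\end{equation}
For large $|\xi|$ the characteristic roots are real symbols, comparable to $-|\xi|^{2-2\sigma}$ and $-|\xi|^{2\sigma}$. On compact subsets of $\R^n\setminus\{0\}$ their real parts are negative, so $\widehat K$ and its $\xi$-derivatives decay exponentially there. Therefore
\begin{equation}\label{eq:high}
|K_\lambda(X)|\lesssim\lambda^{n-2\sigma}e^{-c_*t\lambda^{2-2\sigma}}(1+\lambda|x|)^{-N},\qquad \|K_\lambda\|_{L^1(\R^{1+n})}\lesssim\lambda^{-2},\qquad\lambda>\lambda_0.
\end{equation}

\begin{Lem}\label{Lem:K}
The following properties hold.
\begin{itemize}
\item[(a)] $|K^0(X)|\lesssim\jb{X}^{-\frac{n-1}2}\bigl(\jb{X}^\beta+|t-|x||\bigr)^{-\frac{n-1}2}$. Moreover, $K^0\in L^r(\R^{1+n})$ for $p_D<r\leq\infty$, and $K^\infty\in L^1(\R^{1+n})$.
\item[(b)] If $c>1$, then $|K(X)|\leq C_c|x|^{2-n-2\sigma}$ for $|x|\geq\max\{ct,1\}$.
\item[(c)] For $t\leq T$ we have $|K(t,x)|\leq C_Tk(x)$, where $k\in L^1$ and $k(x)\lesssim|x|^{-n-2\sigma}$ for $|x|\geq1$.
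\item[(d)] Let $2<q<\frac{2(n+1)}{n-1}$ and $\vartheta=1-2/q$. There is $J\in L^1(0,\infty)$ such that
\[ \|K(t)*_xv\|_{L^q}\lesssim\bigl(t^{1-n\vartheta}+J(t)\bigr)\|v\|_{L^{q'}}. \]
\end{itemize}
\end{Lem}

\begin{proof}
(a) Summing \eqref{eq:low} shows that $K^0$ is bounded, and that it is $O\bigl(|X|^{-\frac{n-1}2}(t^\beta+|t-|x||)^{-\frac{n-1}2}\bigr)$. For $|X|\geq1$ we have $t^\beta+|t-|x||\gtrsim|X|^\beta$, which gives the pointwise bound. It follows that $\int_{|X|\approx R}|K^0|^r\lesssim R^{\delta(r)}$ when $(n-1)r>2$. The claim on $K^\infty$ follows from \eqref{eq:high}.

(b) In this region $E=0$ and $|x|-t\gtrsim|x|$. By \eqref{eq:osc} and \eqref{eq:m},
\[ \sum_{\lambda\leq\lambda_0}|K_\lambda-E_\lambda|\lesssim\sum_\lambda\lambda^{n-1}(t\lambda^{2\sigma}+\lambda^{2\sigma-1})(1+\lambda|x|)^{-N}\lesssim|x|^{2-n-2\sigma}. \]
By \eqref{eq:osc} and \eqref{eq:high}, the sum of $|K_\lambda|+|E_\lambda|$ over $\lambda>\lambda_0$ decays faster than any power of $|x|$.

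(c) The function $\widehat K$ is entire in $(|\xi|^{2\sigma},|\xi|^2)$ and equals $t$ at the origin. So for $t\leq T$ and small $\xi$, $\widehat K-t$ is a symbol of order $2\sigma$. Summing its dyadic pieces gives $|K^0|\leq C_T\jb{x}^{-n-2\sigma}$. For $K^\infty$ we use \eqref{eq:high}.

(d) For $\lambda\leq\lambda_0$ we interpolate \eqref{eq:low} with $|\widehat K|\lesssim\min\{t,|\xi|^{-1}\}$. The $L^{q'}\to L^q$ norm of $K_\lambda(t)$ is then at most
\[ C\bigl(\lambda^{n-1}(1+\lambda t)^{-\frac{n-1}2}\bigr)^\vartheta\min\{t,\lambda^{-1}\}^{1-\vartheta}. \]
Since $(n+1)\vartheta<2$, the sum is $O(t^{1-n\vartheta})$. For $K^\infty$ we use Young's inequality with $J(t)=\sum_{\lambda>\lambda_0}\lambda^{n\vartheta-2\sigma}e^{-c_*t\lambda^{2-2\sigma}}$, which is integrable because $n\vartheta<2$.
\end{proof}

\subsection{A weighted estimate at the Strauss exponent}

In this subsection and in the Appendix,
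\[ p=p_S,\qquad q=p+1,\qquad\gamma=\frac{n-1}2-\frac nq=\frac1{pq}. \]
The last equality is the equation defining $p_S$. Note that $2<q<\frac{2(n+1)}{n-1}$.

\begin{Thm}\label{Thm:weighted}
With $W$ as in \eqref{eq:W} and norms taken over $[0,\infty)\times\R^n$,
\[ \|W\,(K*F)\|_{L^q}\lesssim\|W^pF\|_{L^{q'}}. \]
\end{Thm}

For $\ell\geq1$ we put
\[ \Omega_\ell=(\ell+t+|x|)(\ell+|t-|x||),\qquad k_\ell(x)=\ell^{-n}(1+|x|/\ell)^{-N}. \]
Then $\Omega\leq\Omega_\ell$, $\ell^2\leq\Omega_\ell$, and $\Omega_\ell(X)\lesssim(1+|X-Y|/\ell)^2\Omega_\ell(Y)$.

\begin{Lem}\label{Lem:avg}
Let $N>n+2$. At each fixed time $t\geq0$,
\[ k_\ell*_x\Omega^{-1}\lesssim\log(2\ell)\,\Omega_\ell^{-1},\qquad \|\Omega_\ell^\gamma\,(k_\ell*_xv)\|_{L^q}\lesssim\log(2\ell)\,\|\Omega^\gamma v\|_{L^q}. \]
\end{Lem}

\begin{proof}
For the first estimate it suffices to show that $\int_{B(x,\ell)}\Omega^{-1}dy\lesssim\ell^n\log(2\ell)\,\Omega_\ell(t,x)^{-1}$. We integrate in $r=|y|$ and use
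\[ \int_{|r-|x||\leq\ell}\frac{dr}{1+|t-r|}\lesssim\frac{\ell\log(2\ell)}{\ell+|t-|x||}. \]
The area of $\{|y|=r\}\cap B(x,\ell)$, divided by $1+t+r$, is at most $C\ell^{n-1}/(\ell+t+|x|)$. This is clear if $t+|x|\geq2\ell$, and otherwise it follows from $r^{n-2}\lesssim\ell^{n-2}$. The first estimate is proved.

By H\"older's inequality,
\[ |k_\ell*_xv|\leq(k_\ell*_x\Omega^{-\gamma q'})^{1/q'}(k_\ell*_x|\Omega^\gamma v|^q)^{1/q}. \]
Since $\gamma q'<1$, Jensen's inequality bounds the first factor by $C(k_\ell*_x\Omega^{-1})^\gamma$. The second estimate follows.
\end{proof}

\begin{Lem}\label{Lem:log}
For dyadic $R\geq2$ we have $\|\Omega^\gamma(K^0*F)\|_{L^q(Z_R)}\lesssim(\log R)^7\|\Omega^{1/q}F\|_{L^{q'}}$.
\end{Lem}

\begin{proof}
Only sources with $s\leq R$ matter. We first remove the sources with $|Y|>4R$ and then, for the other sources, the frequencies $\lambda\leq1/R$. By Lemma~\ref{Lem:K}(a) and \eqref{eq:low}, the kernels of the removed parts are $O((R+|y|)^{1-n})$ for $X\in Z_R$. Since $(n-1)q>2n\geq n+2$, Lemma~\ref{Lem:avg} gives
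\[ \int_0^R\!\!\int(R+|y|)^{(1-n)q}\,\Omega^{-1}\,dy\,ds\lesssim R^{(1-n)(q-1)}\log R, \]
whereas $\int_{Z_R}\Omega^{\gamma q}\lesssim R^{(n-1)(q-1)}$. So H\"older's inequality controls these parts.

Now let $F$ be supported in $Z_{4R}$, let $1/R<\lambda\leq\lambda_0$, and put $\ell=1/\lambda$. For $t\leq R$ we write
\[ K_\lambda=\chi(t/\ell)K_\lambda+\sum_{\ell\leq\tau\leq R}\bigl(\chi(t/2\tau)-\chi(t/\tau)\bigr)K_\lambda,\qquad\text{$\tau$ dyadic.} \]
There are $O((\log R)^2)$ pieces in all. It suffices to bound each of them with the constant $C(\log R)^5$.

By \eqref{eq:low}, the first piece is dominated by $\mathcal K=\ell\,k_\ell(x)\mathbf 1_{[0,2\ell]}(t)$. Lemma~\ref{Lem:avg} gives $\mathcal K*\Omega^{-1}\lesssim\ell^2\log(2\ell)\Omega_\ell^{-1}$. Put $H=|\Omega^{1/q}F|^{q'}$. By H\"older's inequality and $\gamma<1/q$,
\[ \Omega^\gamma(\mathcal K*|F|)\leq\Omega_\ell^\gamma(\mathcal K*\Omega^{-1})^{1/q}(\mathcal K*H)^{1/q'}\lesssim\log(2\ell)\,\ell^{2\gamma}(\mathcal K*H)^{1/q'}. \]
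The $L^q$ norm of the last factor is at most $(\|\mathcal K\|_{L^p}\|H\|_{L^1})^{1/q'}$, and
\[ \|\mathcal K\|_{L^p}^{1/q'}\approx\ell^{(n+1-(n-1)p)/q}=\ell^{-2\gamma}. \]
This settles the first piece.

The piece indexed by $\tau$ is supported in $t\geq\tau\geq\ell$. On its frequency support $\sin(\ell|\xi|)$ is bounded below, and
\[ \cos(t|\xi|)\sin(\ell|\xi|)=\sin(t|\xi|)\cos(\ell|\xi|)-\sin((t-\ell)|\xi|). \]
By \eqref{eq:Khat} and \eqref{eq:m}, its symbol is therefore $\sum_{j=0,1}b_j(t,\xi)\widehat E(t-j\ell,\xi)$, where the functions $b_j(\tau\,\cdot,\lambda\,\cdot)$ form a bounded subset of $\cC_0^\infty$. Fourier inversion in $t$ gives
\[ b_j(t,\xi)=\int e^{i\eta t/\tau}\widehat{B_j}(\eta,\xi)\,d\eta,\qquad|B_j(\eta,x)|\lesssim\jb{\eta}^{-2}k_\ell(x). \]
Put $F_\eta(Y)=e^{-i\eta s/\tau}F(Y)$. The contribution of this piece at time $t$ is bounded by
\[ C\sum_{j=0,1}\int\jb{\eta}^{-2}\;k_\ell*_x\bigl|(E*F_\eta)(t-j\ell,\cdot)\bigr|\,d\eta. \]
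The $j$-th term vanishes for $t<j\ell$, and otherwise $\Omega(t,x)\lesssim\Omega_\ell(t-j\ell,x)$. Lemma~\ref{Lem:avg} and Proposition~\ref{Prop:free} of the Appendix give the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:weighted}]
For some $\nu>0$ we have $W(X)\lesssim\jb{X-Y}^\nu W(Y)^p$. By \eqref{eq:high}, with $\vartheta=1-2/q$,
\[ \|\jb{X}^\nu K_\lambda\|_{L^{q/2}(\R^{1+n})}\lesssim\lambda^{(n+2-2\sigma)\vartheta-2},\qquad\lambda>\lambda_0. \]
The exponent is negative, so Young's inequality handles $K^\infty$.

For $K^0$, Lemma~\ref{Lem:log} handles any fixed bounded region. Let $R$ be large and dyadic, and let $S_R=Z_R\setminus Z_{R/2}$. Split $F=F_1+F_2$, where $F_1$ is the restriction of $F$ to $|Y|\leq R^{1/8}$. On the support of $F_2$ we have $\log(e+|Y|)\gtrsim\log R$. So Lemma~\ref{Lem:log} yields
\[ \|W(K^0*F_2)\|_{L^q(S_R)}\lesssim(\log R)^{\frac8{p-1}+7-\frac{8p}{p-1}}\|W^pF\|_{L^{q'}}=(\log R)^{-1}\|W^pF\|_{L^{q'}}. \]
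Since $R^{1/8}\ll R^\beta$, Lemma~\ref{Lem:K}(a) gives on $S_R$
\[ |K^0*F_1|\lesssim R^{-\frac{n-1}2}(R^\beta+|t-|x||)^{-\frac{n-1}2}\|F_1\|_{L^1}. \]
Moreover, $\|F_1\|_{L^1}\lesssim R^{\frac{n+1}{8q}}\|W^pF\|_{L^{q'}}$ and $\gamma q-\frac{n-1}2q=-n$. Hence
\[ \|\Omega^\gamma(K^0*F_1)\|_{L^q(S_R)}^q\lesssim R^{-n}\|F_1\|_{L^1}^q\int_{S_R}\frac{dX}{(R^\beta+|t-|x||)^n}\lesssim R^{\frac{n+1}8-\beta(n-1)}\|W^pF\|_{L^{q'}}^q. \]
The last exponent is negative because $\beta\geq1/2$. We conclude by summing the $q$-th powers over $R=2^j$, since $\sum j^{-q}<\infty$.
\end{proof}

\section{Treatment of the semi-linear problem}\label{sec:global}

If $|\partial^\alpha v|\leq\jb{x}^{-n-2\sigma}$ for $|\alpha|\leq2$, then
\begin{equation}\label{eq:frac}
|(-\Delta)^\sigma v|\lesssim\jb{x}^{-n-2\sigma}.
\end{equation}
For $\sigma<1$ this follows by splitting the singular integral for $(-\Delta)^\sigma$ at $|y|=1$. Put $u^\flat=\chi(t)(u_0+tu_1)$ and $g=-\cL u^\flat$ for $t\geq0$. Then \eqref{eq:main} becomes
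\begin{equation}\label{eq:duhamel}
u=u^\flat+K*(f(u)+g),\qquad|u^\flat|+|g|\lesssim\|(u_0,u_1)\|_\cD\,\jb{x}^{-n-2\sigma}\mathbf 1_{[0,2]}(t).
\end{equation}

By Lemma~\ref{Lem:K}(c), $K(t)*_x$ is bounded on $\jb{x}^{-n-2\sigma}L^\infty$, locally uniformly in $t$. The contraction principle in this space gives a continuous local solution to \eqref{eq:duhamel}. By Gronwall's lemma it can be continued as long as it stays bounded, and on each compact subinterval $[0,T]$ of its lifespan
\begin{equation}\label{eq:tail}
|u(t,x)|\leq C_T\jb{x}^{-n-2\sigma}.
\end{equation}
In particular $f(u)\in\cC([0,T],L^2)$. By the linear theory $u$ is an energy solution, $u_t\in L^2([0,T],H^\sigma)$, and the energy identity holds. Uniqueness among bounded energy solutions follows from Gronwall's lemma in $L^2$.

\begin{proof}[Proof of Theorem~\ref{Thm:global}]
Let $\epsilon_1=\|(u_0,u_1)\|_\cD$. All norms are taken over $[0,T]\times\R^n$, with $T$ less than the lifespan, and the constants do not depend on $T$.

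Let $p>p_D$ and $\cN(T)=\|u\|_{L^p}+\|u\|_{L^\infty}$. By Lemma~\ref{Lem:K}(a) and Young's inequality, $K*$ maps $L^1\cap L^\infty$ into $L^p\cap L^\infty$. Hence $\cN(T)\leq C\epsilon_1+C\cN(T)^p$.

Let $p\geq p_S$, $q=p_S+1$ and $\cN(T)=\|Wu\|_{L^q}+\|u\|_{L^\infty}$. While $\cN(T)\leq1$ we have $|f(u)|\lesssim|u|^{p_S}$. Since $p_Sq'=q$,
\[ \|W^{p_S}f(u)\|_{L^{q'}}+\|f(u)\|_{L^\infty}\lesssim\cN(T)^{p_S}. \]
The same norms of $g$, as well as $\|Wu^\flat\|_{L^q}$, are $O(\epsilon_1)$, because $W\leq W^{p_S}\lesssim\jb{x}$ for $t\leq2$. Since $(n-1)q>2n$, we have $\delta(q)<0$, so $K^0\in L^q$ and
\[ \|K*F\|_{L^\infty}\lesssim\|F\|_{L^{q'}}+\|F\|_{L^\infty}. \]
Together with Theorem~\ref{Thm:weighted}, this gives $\cN(T)\leq C\epsilon_1+C\cN(T)^{p_S}$.

In both cases $\cN$ is finite and continuous by \eqref{eq:tail}, and it starts from a value $O(\epsilon_1)$. For small $\epsilon_1$ it follows that $\cN(T)\lesssim\epsilon_1$ for all $T$. Thus $u$ stays bounded and is global.
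\end{proof}

\section{Nonexistence by the test function method}\label{sec:test}

\begin{Thm}\label{Thm:blow}
Let $f(u)=|u|^p$, where $1<p<p_S$ and $p\leq p_D$. If $(u_0,u_1)\in\cD$ generates a global solution $u$ to \eqref{eq:main}, then
\[ \int_0^\infty\!\!\int_{\R^n}|u|^p\,dx\,dt=-\int_{\R^n}u_1\,dx. \]
\end{Thm}

If $\int u_1\,dx\geq0$, this forces $u\equiv0$. So Theorems~\ref{Thm:global} and~\ref{Thm:blow} imply Theorem~\ref{Thm:main}.

In this section $u$ is a global solution as in Theorem~\ref{Thm:blow}, and constants may depend on $u$. We put
\[ F=|u|^p,\qquad M(R)=\int_{Z_R}F,\qquad\delta=\delta(p)\geq0. \]
Since $p<\frac{n+3}{n-1}$, we have $a_0<\frac{n-1}2$. Let $\cL^*=\partial_t^2-\Delta-\mu(-\Delta)^\sigma\partial_t$. If $\phi\in\cC^2([0,\infty),H^2)$ vanishes for large $t$, then
\begin{equation}\label{eq:weak}
\iint F\phi+\int\Bigl(u_1\phi+u_0\bigl(\mu(-\Delta)^\sigma\phi-\phi_t\bigr)\Bigr)\Big|_{t=0}dx=\iint u\,\cL^*\phi.
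\end{equation}

\subsection{A priori bounds for global solutions}

The first bound is the usual test function estimate; compare \cite{DF}.

\begin{Lem}\label{Lem:morrey}
For $R\geq1$, and uniformly in $X_0=(t_0,x_0)$, we have $\int_{|Y-X_0|\leq R}F\lesssim1+R^{a_0}$.
\end{Lem}

\begin{proof}
Let $\chi_R=\chi(|t-t_0|/R)$, $\psi_R=\jb{(x-x_0)/R}^{-n-2\sigma}$ and $\phi=\chi_R^{2p'}\psi_R$. By \eqref{eq:frac} and $2\sigma\geq1$ we have $|\cL^*\phi|\lesssim R^{-2}\chi_R^{2p'/p}\psi_R$. So \eqref{eq:weak} gives
\[ \iint F\phi\lesssim1+R^{-2+\frac{n+1}{p'}}\Bigl(\iint F\phi\Bigr)^{1/p}, \]
and Young's inequality concludes the proof.
\end{proof}

The next lemma combines Levine's concavity argument \cite{L} with a rescaling argument used by Giga \cite{G} for the heat equation.

\begin{Lem}\label{Lem:decay}
If $n\geq4$, then $u(X)\to0$ as $|X|\to\infty$.
\end{Lem}

\begin{proof}
Let $\|\cdot\|$ be the $L^2(\R^n)$ norm and $\|v\|_\sigma=\|(-\Delta)^{\sigma/2}v\|$. The energy
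\[ \mathcal E=\frac12\|u_t\|^2+\frac12\|\nabla u\|^2-\frac1{p+1}\int|u|^pu\,dx \]
satisfies $\mathcal E(t)+\mu\int_0^t\|u_t\|_\sigma^2=\mathcal E(0)$.

We claim that $\mathcal E\geq0$. Otherwise, after a translation in time, $e_0:=-2\mathcal E(0)>0$. For $t\in[0,T]$ and $\tau>0$ put
\begin{align*}
H&=\|u\|^2+\mu\int_0^t\|u\|_\sigma^2+\mu(T-t)\|u(0)\|_\sigma^2+e_0(t+\tau)^2,\\
G&=\|u_t\|^2+\mu\int_0^t\|u_t\|_\sigma^2+e_0.
\end{align*}
The Cauchy--Schwarz inequality gives $(H')^2\leq4HG$. The equation and the energy identity give
\[ H''=2\|u_t\|^2-2\|\nabla u\|^2+2\int|u|^pu\,dx+2e_0\geq(p+3)G. \]
So $H^{-(p-1)/4}$ is concave and positive on $[0,T]$, whence $H(0)>\frac{p-1}4TH'(0)$. Now $H'(0)$ does not depend on $T$, and we can choose $\tau$ with $\frac{p-1}4H'(0)>\mu\|u(0)\|_\sigma^2$. Letting $T\to\infty$ gives a contradiction. This proves the claim, and therefore
\begin{equation}\label{eq:dissip}
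\int_0^\infty\|u_t\|_\sigma^2\,dt<\infty.
\end{equation}

By \eqref{eq:tail} it suffices to prove that $\|u(t)\|_{L^\infty}\to0$. Suppose not. Then there are $t_k\to\infty$ and points $x_k$ such that
\[ |u(t_k,x_k)|\gtrsim A_k:=1+\sup_{t\leq t_k}\|u(t)\|_{L^\infty}. \]
Let $\ell_k=A_k^{-(p-1)/2}\leq1$, and for $\tau\in[-1,0]$ let
\[ v_k(\tau,y)=A_k^{-1}u(t_k+\ell_k^{2-2\sigma}\tau,\,x_k+\ell_ky). \]
Then $|v_k|\leq1$ and
\[ \ell_k^{4\sigma-2}\partial_\tau^2v_k+\mu(-\Delta)^\sigma\partial_\tau v_k-\Delta v_k=|v_k|^p. \]
By \eqref{eq:high} and \eqref{eq:duhamel}, the Littlewood--Paley piece of $u(t_k)$ at frequency $\lambda>\lambda_0$ is $O(\lambda^{-2}A_k^p)$. Bernstein's inequality gives
\[ \|\nabla u(t_k)\|_{L^\infty}\lesssim\frac{A_k}{\ell_k}+\sum_{\lambda\gtrsim1/\ell_k}\frac{A_k^p}\lambda\lesssim\frac{A_k}{\ell_k}. \]
So a subsequence of $v_k(0,\cdot)$ converges locally uniformly to a bounded function $v$ with $v(0)\neq0$.

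Since $p<\frac{n+2}{n-2}$, we have $A_k^{-2}\ell_k^{2-n}\leq1$. By \eqref{eq:dissip},
\[ \int_{-1}^0\|\partial_\tau v_k\|_\sigma^2\,d\tau\leq A_k^{-2}\ell_k^{2-n}\int_{t_k-1}^{t_k}\|u_t\|_\sigma^2\,dt\to0. \]
By the Sobolev inequality, $v_k(\tau)-v_k(0)\to0$ in $L^{2n/(n-2\sigma)}$, uniformly in $\tau$. Passing to the limit in the sense of distributions, we find $-\Delta v=|v|^p$, and so $v\in\cC^2$.

Testing with a cut-off gives $\int_{B(y,R)}|v|^p\lesssim R^{n-2}$, so the averages of $v$ over large balls tend to zero. Since $v$ is superharmonic, $v\geq0$. By the theorem of Gidas and Spruck \cite{GS}, for $n\geq3$ and $1<p<\frac{n+2}{n-2}$ the only non-negative $\cC^2$ solution of $-\Delta v=v^p$ in $\R^n$ is zero. This contradicts $v(0)\neq0$.
\end{proof}

The following lemma is our substitute for finite speed of propagation.

\begin{Lem}\label{Lem:ext}
Let $n\geq4$ and $0<a\leq a_0$, and assume that $M(R)\lesssim R^a$ for $R\geq1$. Fix $\Lambda\geq1$ and let $\Sigma_w=\{Y\in Z_{\Lambda w}:|y|\geq s+2w\}$. Then, for large $w$,
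\[ \int_{\Sigma_w}F\lesssim w^{a-(2\sigma-1)}. \]
\end{Lem}

\begin{proof}
Let $c=1+1/\Lambda$, $c'=(1+c)/2$, $q=p+1$ and $\vartheta=1-2/q$. Lemma~\ref{Lem:K}(d) applies to this $q$, and
\[ \kappa:=\frac2{p-1}-\frac nq>0,\qquad 2-n\vartheta-\kappa p=-\kappa. \]
For large parameters $d_0$ and $h$, to be chosen below, we define
\begin{gather*}
d(X)=|x|-ct-h,\qquad\theta(X)=d^{1-2\sigma}\min\{1,|x|^ad^{-a_0}\},\\
\cN(T)=\sup\bigl\{d^\kappa\theta^{-1}\|u(t)\|_{L^q(B(x,d/4))}:\ 0\leq t\leq T,\ d(X)\geq d_0\bigr\}.
\end{gather*}
Note that $d^{1-2\sigma-a_0}\leq\theta\leq d_0^{1-2\sigma}$. By \eqref{eq:tail} the quantity in braces is $O_T(d^{-2})$, so $\cN$ is finite and continuous. We shall show that it is bounded. Until $d_0$ and $h$ are chosen, constants do not depend on them.

Fix $X$ with $d=d(X)\geq2d_0$. We estimate \eqref{eq:duhamel} at time $t$ on the ball $B(x,d/4)$, splitting the sources according to the cone
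\[ \Gamma=\{Y:\ 0\leq s\leq t,\ |y-x|\leq c'(t-s)+d/2\}. \]

\emph{Sources outside $\Gamma$.} If $x'\in B(x,d/4)$ and $Y\notin\Gamma$, $s\leq t$, then $|x'-y|\geq c'(t-s)$ and $|x'-y|\gtrsim|X-Y|\geq d/2$. We use Lemma~\ref{Lem:K}(b), Lemma~\ref{Lem:morrey} and the assumption on $M$. The contribution of $F+g$ is bounded pointwise by a multiple of the dyadic sum
\[ \sum_{r\geq d/2}r^{2-n-2\sigma}\min\{r^{a_0},(|x|+r)^a\}\lesssim d^{2-n-2\sigma}\min\{d^{a_0},|x|^a\}=d^{-\frac2{p-1}}\theta(X). \]
The same bound holds for $u^\flat$. So these terms are $O(d^{-\kappa}\theta(X))$ in $L^q(B(x,d/4))$.

\emph{Sources inside $\Gamma$.} Let $D=d+t-s$. For $Y\in\Gamma$ we have
\[ d/2+(c-c')(t-s)\leq d(Y)\lesssim D,\qquad|y|\lesssim|x|+D. \]
Hence $d(Y)\geq d_0$ and $d(Y)\approx D$. Since $a\leq a_0$, we also have $\theta(Y)\lesssim\theta(X)$. The slice $\Gamma_s$ of $\Gamma$ at time $s$ is covered by a bounded number of balls $B(y,d(Y)/4)$ with $y\in\Gamma_s$. Therefore
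\[ \|F(s)\|_{L^{q'}(\Gamma_s)}\lesssim\cN(t)^p\theta(X)^pD^{-\kappa p},\qquad\|g(s)\|_{L^{q'}(\Gamma_s)}\lesssim D^{\frac n{q'}-n-2\sigma}\leq\theta(X)D^{-\kappa p}. \]
Moreover,
\[ \int_0^\infty\bigl(\tau^{1-n\vartheta}+J(\tau)\bigr)(d+\tau)^{-\kappa p}\,d\tau\lesssim d^{-\kappa}. \]
By Lemma~\ref{Lem:K}(d), these sources contribute $O\bigl(d^{-\kappa}(\theta(X)+\theta(X)^p\cN(t)^p)\bigr)$.

\emph{Conclusion.} If $d_0\leq d(X)\leq2d_0$, then $B(x,d/4)$ lies in $\{|y|\geq h\}$. By Lemma~\ref{Lem:decay}, these points contribute at most $1$ to $\cN$, provided that $h$ is large enough in terms of $d_0$. Altogether
\[ \cN(0)\leq C_0,\qquad\cN(T)\leq C_0+C_0\,d_0^{-(2\sigma-1)(p-1)}\cN(T)^p, \]
with $C_0$ independent of $d_0$ and $h$. We choose $d_0$ large and then $h$ large. By continuity, $\cN\leq2C_0$.

On $\Sigma_w$ we have $|y|\geq cs+w$, so $d\approx|y|\approx w$ for large $w$. Thus $\theta\lesssim w^{1-2\sigma+a-a_0}\leq1$ there. Covering the time slices as before and using H\"older's inequality, we obtain
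\[ \int_{\Sigma_w}F\lesssim w^{1+n(1-\frac pq)-\kappa p}\sup_{\Sigma_w}\theta^p\lesssim w^{a_0}\,w^{1-2\sigma+a-a_0}.\qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:blow}}

\emph{Step 1: a free wave.} For $t\geq0$ let
\[ \Psi(X)=-\Im\Bigl[\bigl((t+n+2+i)^2-|x|^2\bigr)^{-\frac{n-1}2}\Bigr]. \]
The argument of $(t+n+2+i)^2-|x|^2$ lies in $(0,\pi)$, and it is at most $2/n$ if $|x|\leq t+2$. So $\Psi>0$ for $|x|\leq t+2$, and $\Psi>0$ everywhere if $n\leq3$. Let $c_0=\min_{Z_1}\Psi>0$.

Integrating the Poisson kernel in $\zeta$ gives, for $\Re\zeta>0$,
\[ \int e^{ix\cdot\xi-\zeta|\xi|}|\xi|^{-1}d\xi=c_n(\zeta^2+|x|^2)^{-\frac{n-1}2}. \]
Taking $\zeta=1-i(t+n+2)$, we find a complex constant $C$ such that
\[ \Psi=\Re\int e^{ix\cdot\xi+it|\xi|}\,Ce^{(i(n+2)-1)|\xi|}|\xi|^{-1}d\xi. \]
By \eqref{eq:osc}, the dyadic piece of this integral at frequency $\lambda$ is $O\bigl(\min\{\lambda^{1/2},\lambda^{-1}\}(1+|X|)^{-\frac{n-1}2}\bigr)$. Hence $|\Psi|\lesssim(1+|X|)^{-\frac{n-1}2}$. Furthermore, for each $\eta\in(0,c_0)$ there is $A\in\cC_0^\infty(\R^n\setminus\{0\})$ such that
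\[ \Psi^\eta:=\Re\int e^{ix\cdot\xi+it|\xi|}A(\xi)\,d\xi\qquad\text{satisfies}\qquad|\Psi^\eta-\Psi|\leq\eta(1+|X|)^{-\frac{n-1}2}. \]
In particular $\Psi^\eta(0)>0$.

\emph{Step 2: the test function.} Let $w$ be large, $T=w^{2\sigma}$, and $\nu(\xi)=\frac\mu2|\xi|^{2\sigma}+i\omega(\xi)$. We define
\[ \Phi(X)=\Re\int e^{ix\cdot\xi/w+t\nu(\xi/w)}A(\xi)\,d\xi,\qquad\phi=\chi(t/T)\Phi. \]
Then $\cL^*\Phi=0$. On the support of $A$, the function $t\nu(\xi/w)-it|\xi|/w$ and its $\xi$-derivatives are $O(t/T)$. Consequently $\phi(wX)\to\Psi^\eta(X)$ locally uniformly as $w\to\infty$. By \eqref{eq:osc}, for $t\leq2T$,
\begin{equation}\label{eq:Phi}
|\Phi|+w|\Phi_t|+w^{2\sigma}|(-\Delta)^\sigma\Phi|\leq C_\eta\Bigl(1+\frac{|X|}w\Bigr)^{-\frac{n-1}2}\Bigl(1+\frac{|t-|x||}w\Bigr)^{-N}.
\end{equation}

Fix $b$ with $\max\{a_0,0\}<b<\frac{n-1}2$. For $\Lambda=\Lambda(\eta)$ large, both $|\phi(wX)|$ and $|\Psi(X)|$ are at most $\eta(1+|X|)^{-b}$ outside $Z_\Lambda$. Inside $Z_\Lambda$ we use the uniform convergence and the positivity of $\Psi$. For large $w$ we obtain
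\begin{equation}\label{eq:lower}
\phi(Y)\geq c_0\mathbf 1_{Z_w}(Y)-2\eta(1+|Y|/w)^{-b}-C\mathbf 1_{\Sigma_w}(Y),
\end{equation}
where the last term is absent if $n\leq3$.

Next,
\[ \cL^*\phi=T^{-2}\chi''\Phi+T^{-1}\chi'\bigl(2\Phi_t-\mu(-\Delta)^\sigma\Phi\bigr) \]
is supported in $T\leq t\leq2T$. By \eqref{eq:Phi} and $w=T^\beta$,
\[ \bigl\|(1+|X|/T)^{b/p}\cL^*\phi\bigr\|_{L^{p'}}\lesssim\frac1{Tw}\Bigl(\frac wT\Bigr)^{\frac{n-1}2}(T^nw)^{1/p'}=T^{-\delta/p}. \]
Therefore
\begin{equation}\label{eq:upper}
\Bigl|\iint u\,\cL^*\phi\Bigr|\leq C_\eta\Bigl(T^{-\delta}\iint_{t\geq T}F\,(1+|X|/T)^{-b}\Bigr)^{1/p}.
\end{equation}

\emph{Step 3: $F$ is integrable.} If $a_0\leq0$, this follows from Lemma~\ref{Lem:morrey}. Let $a_0>0$, and for $w\geq1$ put
\[ M^*(w)=\sup_{R\geq w}(w/R)^{a_0}M(R). \]
This is finite by Lemma~\ref{Lem:morrey}. We have
\[ (w/R)^{a_0}M^*(R)\leq M^*(w)\quad\text{for $R\geq w$},\qquad\iint F\,(1+|Y|/w)^{-b}\leq C_1M^*(w), \]
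with $C_1$ independent of $\eta$. We fix $\eta$ so that $4\eta C_1\leq c_0$.

Suppose that $M(R)\lesssim R^a$ for some $a\in(0,a_0]$. This is true for $a=a_0$. We insert \eqref{eq:lower}, \eqref{eq:upper} and, if $n\geq4$, Lemma~\ref{Lem:ext} into \eqref{eq:weak}. The data terms are bounded, so for large $w$
\begin{equation}\label{eq:rec}
M(w)\leq\frac12M^*(w)+C\Bigl(1+w^{a-(2\sigma-1)}+\bigl(w^{-2\sigma\delta}M^*(w^{2\sigma})\bigr)^{1/p}\Bigr).
\end{equation}
The last term in \eqref{eq:rec} is $O(w^{a'})$, where
\[ a'=\max\Bigl\{0,\ a-(2\sigma-1),\ \frac{a-\delta}{\beta p}\Bigr\}. \]
If $a'\leq a_0$, we apply \eqref{eq:rec} at each $R\geq w$, multiply by $(w/R)^{a_0}$ and take the supremum. This gives $M^*(w)\leq\frac12M^*(w)+Cw^{a'}$. So $a$ may be replaced by $a'$. Observe that
\[ a-\frac{a-\delta}{\beta p}=\frac{\delta-(1-\beta p)a}{\beta p}. \]
By \eqref{eq:identity} and $p<p_S$, this affine function of $a$ is positive at $a=a_0$.

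If $\delta>0$, it is also positive at $a=0$, hence bounded below by a positive constant on $[0,a_0]$. After finitely many replacements we reach the exponent $0$, so $M$ is bounded.

If $\delta=0$, positivity at $a_0$ means that $p>2\sigma$. After finitely many replacements we may take $a\leq2\sigma-1$ in \eqref{eq:rec}. Since $p>2\sigma$, for $R\geq w$ we have
\[ (w/R)^{a_0}M^*(R^{2\sigma})^{1/p}\leq M^*(w^{2\sigma})^{1/p}. \]
Taking the supremum as before, we get $1+M^*(w)\leq C(1+M^*(w^{2\sigma}))^{1/p}$ for all large $w$, with $C\geq1$. We iterate this $k$ times and use $M^*(R)\lesssim R^{a_0}$. The result is
\[ 1+M^*(w)\leq C^{p'}\bigl(C'w^{a_0(2\sigma)^k}\bigr)^{p^{-k}}\longrightarrow C^{p'}\qquad\text{as $k\to\infty$.} \]
So $M$ is bounded in this case too.

\emph{Step 4: conclusion.} Let $w\to\infty$ in \eqref{eq:weak}, with $\eta$ fixed. The functions $\phi$ are uniformly bounded and converge pointwise to the constant $\Psi^\eta(0)$. By \eqref{eq:Phi}, the term containing $u_0$ is $O(1/w)$. The right-hand side tends to zero by \eqref{eq:upper}, because $\delta\geq0$ and $F\in L^1$. Dominated convergence gives
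\[ \Psi^\eta(0)\Bigl(\iint F+\int u_1\,dx\Bigr)=0. \]
Since $\Psi^\eta(0)>0$, the theorem is proved.\qed

\appendix

\section{The limiting weighted Strichartz estimate for free waves}

The next estimate is the limiting case of the inequalities in \cite{GLS}, and the use of hyperbolic coordinates is taken from \cite{T}. We include a proof because we need the loss to be only a power of $\log R$, and because our sources are not confined to the light cone.

\begin{Prop}\label{Prop:free}
Let $q=p_S+1$, $\gamma=\frac{n-1}2-\frac nq$ and $R\geq2$. If $F$ is supported in $Z_R$, then
\[ \|\Omega^\gamma(E*F)\|_{L^q([0,R]\times\R^n)}\lesssim(\log R)^4\|\Omega^{1/q}F\|_{L^{q'}}. \]
\end{Prop}

\begin{proof}
In the forward cone let $\rho=\sqrt{t^2-|x|^2}$, and let $U=\{t>|x|,\ 1<\rho<R\}$. We first show that, for $F$ supported in $U$ and $2\leq r\leq r_0:=\frac{2(n+1)}{n-1}$,
\begin{equation}\label{eq:cone}
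\|\rho^{\,n-1-\frac{2n}r}(E*F)\|_{L^r(U)}\lesssim(\log R)^3\|\rho^{\frac2r}F\|_{L^{r'}(U)}.
\end{equation}
By interpolation with weights it suffices to treat $r=2$ and $r=r_0$. By density we may take $F\in\cC_0^\infty(U)$. Put $v=E*F$ and $S=t\partial_t+x\cdot\nabla$. We shall use that $\rho(X+Y)\geq\rho(Y)$ for $X,Y$ in the closed forward cone.

\emph{The case $r=2$.} Write $X=e^\tau\varpi$, with $\varpi$ in the hyperbolic space $\mathbb H^n$. Then $dX=e^{(n+1)\tau}d\tau\,d\varpi$, and $V=\rho^{\frac{n-1}2}v$ solves
\[ V_{\tau\tau}+\Bigl(-\Delta_{\mathbb H^n}-\frac{(n-1)^2}4\Bigr)V=\rho^{\frac{n+3}2}F. \]
The operator in parentheses is non-negative. The function $V$ vanishes near $\tau=0$ and has compact support in $\varpi$ for bounded $\tau$. The energy inequality on $0\leq\tau\leq\log R$ bounds $V_\tau$, and an integration in $\tau$ bounds $V$. In the original variables,
\begin{equation}\label{eq:hyp}
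\|\rho^{-1}v\|_{L^2(U)}+\|\rho^{-1}Sv\|_{L^2(U)}\lesssim(\log R)^2\|\rho F\|_{L^2}.
\end{equation}
This contains \eqref{eq:cone} for $r=2$.

\emph{The case $r=r_0$.} Let $I_z$, $z\in\mathbb C$, be the Riesz distributions \cite{Riesz}. They are supported in the closed forward cone, and $I_1=E$. Their Fourier--Laplace transform is $P^{-z}$, where $P=\zeta^2+|\xi|^2$ and $\Re\zeta>0$. For $\Re z=\frac{n+1}2$ they are given in the cone by
\[ I_z=\frac{2^{1-2z}\pi^{\frac{1-n}2}}{\Gamma(z)\Gamma(z-\frac{n-1}2)}\,\rho^{2z-n-1}. \]
So on this line $I_z*$ maps $L^1$ to $L^\infty$ with norm at most $Ce^{C|z|}$.

Let $\Re z=0$. By Plancherel's theorem, $I_z*$ has norm at most $e^{\pi|z|}$ on $L^2$. If $G$ is supported in $\{\rho\geq2^j\}$ inside the forward cone, then so is $I_z*G$. Splitting $G$ dyadically in $\rho$, we get for $G$ supported in $\{\rho\geq1\}$
\begin{equation}\label{eq:causal}
\|\rho^{-1}(I_z*G)\|_{L^2(U)}\lesssim e^{\pi|z|}\log R\;\|\rho^{-1}G\|_{L^2(U)}.
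\end{equation}
We also have the identity
\begin{equation}\label{eq:comm}
\rho^2(I_z*F)=I_z*\bigl(\rho^2F+4zSv+2z(2z+n-1)v\bigr).
\end{equation}
To check it, put $\Xi=(\zeta,\xi)$. Under the Fourier--Laplace transform, $t^2-|x|^2$ becomes $\Delta_\Xi=\partial_\zeta^2+\Delta_\xi$, and $S$ becomes $-(\Xi\cdot\partial_\Xi+n+1)$. Then \eqref{eq:comm} follows from $\widehat F=P\widehat v$ and
\[ \Delta_\Xi(P^{-z}\widehat F)=P^{-z}\Delta_\Xi\widehat F-4zP^{-z-1}\,\Xi\cdot\partial_\Xi\widehat F+2z(2z+1-n)P^{-z-1}\widehat F. \]
Combining \eqref{eq:hyp}, \eqref{eq:causal} and \eqref{eq:comm}, we obtain
\[ \|\rho\,(I_z*F)\|_{L^2(U)}\lesssim e^{C|z|}(\log R)^3\|\rho F\|_{L^2},\qquad\Re z=0. \]

We apply Stein's interpolation theorem \cite{Stein} on the strip $0\leq\Re z\leq\frac{n+1}2$ to the operators
\[ F\mapsto\rho^{1-\frac{2z}{n+1}}\,I_z*\bigl(\rho^{\frac{2z}{n+1}-1}F\bigr). \]
This family has admissible growth on functions with bounded support, because $|P|\geq1$ for $\Re\zeta=1$. At $z=1$ we obtain \eqref{eq:cone} for $r=r_0$, since both weights in \eqref{eq:cone} then equal $\rho^{\frac{n-1}{n+1}}$.

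\emph{General supports.} Let $F$ be supported in $Z_R$. Write $F=\sum F_h$ over dyadic $h\in[1,2R]$, where $F_1$ is the part in $|y|-s\leq1$ and, for $h\geq2$, $F_h$ is the part in $h/2<|y|-s\leq h$. Put $\rho_h^2=(t+2h)^2-|x|^2$. On the support of $F_h$ we have $\rho_h^2\approx\Omega$. The function $E*F_h$ is supported in $|x|\leq t+h$. There $\Omega\lesssim\rho_h^2$, and $1\leq\rho_h\leq5R$ if $t\leq R$. We apply \eqref{eq:cone} with $r=q$, with the vertex of the cone moved to $(-2h,0)$, and with $5R$ in place of $R$. Summing over the $O(\log R)$ values of $h$ completes the proof.
\end{proof}

\end{document}
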